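\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{$\mathrm{(\theenumi)}$}
\renewcommand{\thefootnote}{}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}
\title{Quantum $b$-functions for all parabolic subalgebras\\ and all values of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define quantum $b$-functions for an arbitrary parabolic subalgebra of a simple Lie algebra, and give a single product formula for them. The product generates the whole quantum Bernstein--Sato ideal, over every field and for every value of $q$, including roots of unity.
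\end{abstract}

\footnotetext{2020 {\it Mathematics Subject Classification}: Primary 17B37; Secondary 17B10, 14F10.}
\footnotetext{{\it Keywords}: quantum groups, $b$-functions, generalized Verma modules, quantum Frobenius map.}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with simple roots $\{\alpha_i\}_{i\in I_0}$, and let $\mathfrak l_I\oplus\n_I^+$ be the parabolic subalgebra attached to $I\subsetneq I_0$. Suppose first that $\n_I^+$ is commutative, so that $I=I_0\setminus\{i_0\}$, and that it is regular as a prehomogeneous vector space. Let $\prod_j(s+a_j)$ be the $b$-function of its basic relative invariant. For an indeterminate $q$, Kamita \cite{K1} proved case by case that the quantum relative invariant $f_q\in U_q(\n_I^-)$ satisfies
\begin{equation}\label{kamita}
{}^tf_q(\partial)f_q^{s+1}=\mathrm{const}\cdot\prod_j\bigl(1-q_{i_0}^{2(s+a_j)}\bigr)\,f_q^s .
\end{equation}
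Type $A$ is due to Noumi, Umeda and Wakayama \cite{NUW}. The later quantum results known to us, such as \cite{SZ}, \cite{BKV} and \cite{LSS}, treat more general operators, but still on spaces of commutative type. In this paper we remove the hypotheses on $I$, on $q$ and on the ground field.

For any $I$ the algebra $U_q(\n_I^-)$ has a form $A_I$ over $\Z=\mathbb Z[q^{\pm1}]$, which contains commuting quantum minors $f_i$ $(i\notin I)$. For $\lambda=\sum_{i\notin I}\lambda_i\varpi_i$ put $f^\lambda=\prod f_i^{\lambda_i}$. We regard $t_i=q_i^{\lambda_i}$ as independent variables, and set $z_i=t_i^2$. Each $g\in A_I$ gives a $q$-difference operator $g(\partial)$. Let $k$ be a field, made into a $\Z$-algebra by $q\mapsto\varepsilon\in k^\times$. Let $\mathcal D_k$ be the algebra over $k[t^{\pm1}]$ of $q$-difference operators with coefficients in $A_I$ (see Section \ref{sec:b}). For $\mu\in\Lambda_I^+=\sum_{i\notin I}\mathbb Z_{\ge0}\varpi_i$ we consider the ideal
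\[
\mathcal B_\mu(k)=\{c\in k[t^{\pm1}]\mid cf^\lambda\in\mathcal D_kf^{\lambda+\mu}\}.
\]

Let $O$ be an orbit of the Weyl group of $\mathfrak l_I$ on the roots of $\n_I^+$. Then $q_O=q^{(\beta,\beta)/2}$ and $\lambda_O=\pr\lambda\beta$ do not depend on $\beta\in O$. Let $c_O$ be the average of $\pr\rho\beta$ over $O$, and for $m\in\mathbb Z$ set
\[
a_O=\sum_{\beta\in O}\prod_{\alpha\in\Delta_I^+}\frac{(s_\beta\rho,\alpha)}{(\rho,\alpha)},\qquad
h_O(m)=\begin{cases}\sharp\{\beta\in O\mid\pr\rho\beta=m\}&(m<c_O)\\ a_O&(m\ge c_O).\end{cases}
\]

\begin{thm}\label{main0}
For every $I$ and every $\mu\in\Lambda_I^+$ the finite product
\begin{equation}\label{formula}
b_\mu(\lambda)=\prod_O\prod_{m\in\mathbb Z}\bigl(1-q_O^{2(\lambda_O+m)}\bigr)^{h_O(m)-h_O(m-\mu_O)}
\end{equation}
belongs to $\Z[z]$, and $P_\mu(\partial)f^{\lambda+\mu}=b_\mu(\lambda)f^\lambda$ for some $P_\mu\in\Z[z]\otimes A_I$. For every field $k$ and every $\varepsilon\in k^\times$ the ideal $\mathcal B_\mu(k)$ is generated by the image of $b_\mu$.
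\end{thm}

In the situation of \cite{K1} this gives \eqref{kamita}, and shows that no other operator gives a smaller polynomial. In general $P_\mu$ depends on $z$, and the rule of replacing $s+a$ by a $q$-number fails. For $(\g,i_0)=(C_n,1)$ the classical semi-invariant is an affine coordinate on $\mathbb P^{2n-1}$, with $b$-function $s+1$, whereas \eqref{formula} is $(1-q^{2s+2})(1+q^{2s+2n})$. Among maximal parabolic subalgebras, a product of the shape \eqref{kamita} occurs only in the commutative case (Corollary \ref{shape}). Note that the $z_i$ remain variables when $q$ is specialized. Thus $\varepsilon=1$ is not the classical limit, and our statements are not about ordinary differential operators.

The approach to $b$-functions through universal Verma modules is due to Kashiwara \cite{Kas}, who treated the classical Borel case. Kamita \cite{K2} adapted it to the classical commutative case. For general $I$, the relation between classical $b$-functions and the irreducibility of generalized Verma modules is the subject of conjectures of Gyoja \cite{G}. See Marastoni \cite{M} for a microlocal version, and Hsu \cite{H} for related operators. Corollary \ref{irr} is a quantum form of Gyoja's criterion.

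We identify the $b$-function with a denominator of the inverse Shapovalov map. When $\varepsilon$ is not a root of unity, we compute it from the length of Jantzen's filtration \cite{J1}. At a root of unity this argument breaks down, and the fraction might cancel. To exclude this we use Lusztig's Frobenius map twice. We pass first from a root of unity of large order to $\varepsilon=1$, and then from $\varepsilon=1$ to an arbitrary root of unity.

\section{Quantized enveloping algebra}

Let $\Delta\supset\Delta^+$ be the roots and the positive roots, $\rho$ half the sum of $\Delta^+$, $\varpi_i$ the fundamental weights, and $w_0$ the longest element of the Weyl group. Short roots have $(\beta,\beta)=2$. We put $q_\beta=q^{(\beta,\beta)/2}$, $q_i=q_{\alpha_i}$ and $\alpha_{i^*}=-w_0\alpha_i$.

Let $U$ be the quantized enveloping algebra over $\mathbb Q(q)$, with the conventions of \cite{K1}. Thus $E_i$ and $F_i$ act on tensor products by $E_i\otimes K_i^{-1}+1\otimes E_i$ and $F_i\otimes1+K_i\otimes F_i$. The subalgebras $U^+=\langle E_i\rangle$ and $U^-=\langle F_i\rangle$ are graded by $|E_i|=|F_i|=\alpha_i$. Elements are assumed homogeneous whenever their degree is used. Lusztig's forms with divided powers are denoted by $U_\Z$ and $U_\Z^\pm$. Let $\omega$ be the involutive automorphism of $U$ with
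\[
\omega(E_i)=F_{i^*},\qquad\omega(F_i)=E_{i^*},\qquad\omega(K_i)=K_{i^*}^{-1}.
\]
It reverses the comultiplication.

We recall some facts from \cite[Chapter 1]{L} and \cite[Chapter 6]{J2}. Put $X_i=(q_i^{-1}-q_i)F_i$. There is an action $u\cdot y$ of $U^+$ on $U^-$ in which $E_i$ acts by the operator $e_i$ with
\begin{equation}\label{e}
e_i(X_j)=\delta_{ij},\qquad e_i(ab)=a\,e_i(b)+q^{(\alpha_i,|b|)}e_i(a)\,b .
\end{equation}
An element of non-zero degree killed by all $e_i$ is zero. The degree zero component $(y,u)$ of $u\cdot y$ is the usual non-degenerate pairing of $U^-$ and $U^+$. There is a coproduct $r(y)=\sum y'\otimes y''$ on $U^-$ with $r(X_i)=X_i\otimes1+1\otimes X_i$ and
\begin{align}
r(ab)&=\sum q^{-(|a''|,|b'|)}a'b'\otimes a''b'',\label{r1}\\
(y,u_2u_1)&=q^{(|u_1|,|u_2|)}\sum(y',u_1)(y'',u_2).\label{r2}
\end{align}

For $g\in U^-$ we define $g(\partial)y=\omega(g)\cdot y$. Then $(gh)(\partial)=g(\partial)h(\partial)$. The operators ${}^tg(\partial)$ of \cite{K1} are given by elements of $U^+$, so they are among these. By \eqref{e}, \eqref{r1} and induction on $|g|$ we have
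\begin{equation}\label{leib}
g(\partial)(ab)=\sum q^{-(w_0|g''|,\,|b|)}\,g''(\partial)(a)\;g'(\partial)(b).
\end{equation}

For a dominant weight $\lambda$ let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$, and let $v_\lambda^*$ be the coefficient of $v_\lambda$. Let $v_{w_0\lambda}$ be the lowest weight vector obtained from $v_\lambda$ by divided powers along a reduced word. There is a linear involution $\omega$ of $V(\lambda)$ which exchanges $v_\lambda$ and $v_{w_0\lambda}$ and satisfies $\omega(uv)=\omega(u)\omega(v)$. We write $v\otimes v'\mapsto vv'$ for the homomorphism $V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ with $v_\lambda v_\mu=v_{\lambda+\mu}$. Then $v_{w_0\lambda}v_{w_0\mu}=v_{w_0(\lambda+\mu)}$. Since such a homomorphism is unique, $\omega(vv')=\omega(v')\omega(v)$.

Define an injective $U^+$-linear map $\phi_\lambda:V(\lambda)\to U^-$ by $(\phi_\lambda(v),u)=v_\lambda^*(uv)$.

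\begin{lem}\label{phi}
Let $v\in V(\lambda)$ have weight $\lambda-\eta$, and let $v'\in V(\mu)$.
\begin{enumerate}
\item $\phi_\lambda(X_iv)=q^{-(\lambda,\alpha_i)}X_i\phi_\lambda(v)-q^{(\lambda-\eta,\alpha_i)}\phi_\lambda(v)X_i$.
\item $\phi_{\lambda+\mu}(vv')=q^{-(\mu,\eta)}\phi_\lambda(v)\phi_\mu(v')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) View the right side as an operator applied to $\phi_\lambda(v)$. By \eqref{e}, the commutator of $e_j$ with this operator is $\delta_{ij}(q^{-(\lambda-\eta,\alpha_i)}-q^{(\lambda-\eta,\alpha_i)})$. This is also the eigenvalue of $[E_j,X_i]$ on $v$. By induction on $\eta$ the difference of the two sides is killed by all $e_j$, so it is zero.

(ii) The formula holds for $v_\lambda\otimes v_\mu$. In general apply $e_j$, and use \eqref{e} and induction on the total degree.
\end{proof}

\section{Parabolic subalgebras}

Fix $I\subsetneq I_0$. Let $\Delta_I$, $W_I$ and $\rho_I$ be the root system, the Weyl group and the half sum of positive roots of $\mathfrak l_I$. Put
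\[
\Psi=\Delta^+\setminus\Delta_I,\qquad d_I(\xi)=\prod_{\alpha\in\Delta_I^+}\frac{(\xi,\alpha)}{(\rho,\alpha)}.
\]
We call $\nu\in\Lambda_I^+$ \emph{large} if $\pr\nu{\alpha_i}$ is sufficiently large for every $i\notin I$.

\begin{lem}\label{comb}
Let $O\subset\Psi$ be a $W_I$-orbit.
\begin{enumerate}
\item We have $\sum_{\beta\in O}d_I(s_\beta\xi)=a_Od_I(\xi)$. In particular the integer $a_O$ does not change when the roots are rescaled.
\item Let $m\in\mathbb Z$ and $n_\beta=\pr\rho\beta-m$. Then
\[
\sum_{\beta\in O,\ n_\beta>0}d_I(\rho-n_\beta\beta)=a_O-h_O(m).
\]
\item If $c_O\in\mathbb Z$, then $a_O=\sharp\{\beta\in O\mid\pr\rho\beta=c_O\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sum is a $W_I$-skew polynomial of degree $|\Delta_I^+|$, hence a multiple of $d_I$. Evaluate it at $\rho$.

(ii), (iii) We have $c_O=\pr{\rho-\rho_I}\beta$ for $\beta\in O$. Choose a real vector $\zeta\perp\Delta_I$ with $\pr\zeta\beta=c_O-m$ on $O$, and put $\xi=\rho_I+\zeta$. Then $n_\beta=\pr\xi\beta$ and $d_I(\rho-n_\beta\beta)=d_I(s_\beta\xi)$. By (i) these numbers add up to $a_O$, and those with $n_\beta=0$ are equal to $1$.

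Suppose that $n_\beta\ne0$ and $n_\beta(c_O-m)\le0$. Then the component of $s_\beta\xi=\xi-n_\beta\beta$ orthogonal to $\Delta_I$ is strictly longer than $\zeta$. So its component in the span of $\Delta_I$ is strictly shorter than $\rho_I$. That component is an integral weight of $\Delta_I$, hence it is singular, and $d_I(s_\beta\xi)=0$. Therefore the terms with $n_\beta>0$ vanish if $m\ge c_O$, and those with $n_\beta<0$ vanish if $m\le c_O$. Both assertions follow.
\end{proof}

\section{Quantum coordinate algebras}

The algebra $U_q(\n_I^-)$ of \cite{KMT} and \cite{K1} is the annihilator in $U^-$ of $\sum_{i\in I}E_iU^+$. Put
\[
A=\{y\in U^-\mid(y,U_\Z^+)\subset\Z\},\qquad A_I=A\cap U_q(\n_I^-).
\]
Take Lusztig's root vectors $Y_\beta$ for a reduced word of $w_0$ in which the roots of $\Psi$ come first. The ordered monomials in the elements $(q_\beta^{-1}-q_\beta)Y_\beta$ form a $\Z$-basis of $A$, dual up to units to a PBW basis of $U_\Z^+$. Those involving only $\Psi$ form a basis of $A_I$. The Levendorskii--Soibelman relations among these generators have coefficients in $\Z$. For these facts see \cite[Chapter 8]{J2} and \cite[Section 4]{Ki}. We use the following consequences.

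\begin{prop}\label{pbw}
\begin{enumerate}
\item $A$ is a subalgebra of $U_\Z^-$, and $A=A_I\oplus(A\cap\sum_{i\in I}U^-F_i)$.
\item $A_I$ is a subalgebra with character $\prod_{\beta\in\Psi}(1-e^{-\beta})^{-1}$. If a $\Z$-algebra $C$ is an integral domain, then $C\otimes A_I$ has no zero divisors.
\item $k\otimes A_I$ is the annihilator in $k\otimes A$ of $\sum_{i\in I,\,n>0}E_i^{(n)}(k\otimes U_\Z^+)$.
\end{enumerate}
\end{prop}

Tensor products are over $\Z$, and $A_{I,\eta}$ is the part of degree $\eta$. By (i), $g(\partial)$ preserves $A$ and $A_I$ for $g\in A$. By \eqref{r2}, $r(A)\subset A\otimes A$. Let $\sigma:A\to A$ be the antipode for $r$. It is defined recursively by $\sigma(1)=1$ and $\sum y'\sigma(y'')=0$ for $|y|\neq0$, and it satisfies $\sigma(ab)=q^{-(|a|,|b|)}\sigma(b)\sigma(a)$.

Let $R=\Z[t_i^{\pm1}\mid i\notin I]$. We identify it with a ring of functions of $\lambda\in\Lambda_I^+$ by $t_i=q^{(\lambda,\alpha_i)}$. An element which vanishes for all large $\lambda$ is zero. For $\eta$ in the root lattice write $z^\eta=q^{2(\lambda,\eta)}$. This is a monomial in the variables $z_i=t_i^2$ $(i\notin I)$. Define a $\Z[z]$-linear map on $\Z[z]\otimes A$ by
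\[
S(y)=S(\lambda)y=\sum z^{|y''|}\,y'\sigma(y'').
\]
Part (ii) below says that $S$ is the Shapovalov map.

\begin{lem}\label{S}
\begin{enumerate}
\item $S(yg)=\sum q^{-(|y''|,|g|)}z^{|y''|}\,y'S(g)\sigma(y'')$.
\item $S(\lambda)g=q^{(\lambda,|g|)}\phi_\lambda(gv_\lambda)$ for $\lambda\in\Lambda_I^+$.
\item $S$ kills $A\cap\sum_{i\in I}U^-F_i$. Its image lies in $\Z[z]\otimes A_I$ and is stable under all $e_i$.
\item On $A_I$ the map $S$ is the identity at $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) follows from \eqref{r1}. Taking $y=X_i$ and comparing with Lemma \ref{phi} (i), we get (ii).

For $i\in I$ we have $F_iv_\lambda=0$ and $v_\lambda^*E_i=0$. This gives the first two claims of (iii). For $g\in A$ and any $i$ we have $[E_i,g]=g_1K_i+g_2K_i^{-1}$, where, up to signs and powers of $q$, the elements $g_1,g_2$ represent $u\mapsto(g,E_iu)$ and $u\mapsto(g,uE_i)$ (see \cite[6.17]{J2}). So $g_1,g_2\in A$, and $e_iS(g)=S(z^{\alpha_i}g_1+g_2)$ by (ii).

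If $y\in A_I$, then by \eqref{r2} no term of $r(y)$ has $0\ne|y''|\in\sum_{i\in I}\mathbb Z\alpha_i$. This proves (iv).
\end{proof}

From now on $S^{-1}$ is the inverse of the restriction of $S$ to $\Z[z]\otimes A_I$. Its matrix entries are rational functions which lie in $\Z[[z]]$. Let $S_\eta$ be the restriction of $S$ to degree $\eta$. For $\beta\in\Delta^+$ and $n\in\mathbb Z$ put
\[
\psi_{\beta,n}(\lambda)=1-q_\beta^{2(\pr{\lambda+\rho}\beta-n)},\qquad
\chi_I(\xi)=\frac{\sum_{w\in W_I}\det(w)e^{w\xi}}{\sum_{w\in W_I}\det(w)e^{w\rho}} .
\]
The next formula is the quantum version of Jantzen's determinant \cite{J1}. We derive it from the Borel case.

\begin{prop}\label{det}
We have $\det S_\eta=\prod_{\beta\in\Psi}\prod_{n\ge1}\psi_{\beta,n}^{\,m(\beta,n,\eta)}$, where
\[
\sum_\eta m(\beta,n,\eta)e^{-\eta}=\chi_I(\rho-n\beta)\prod_{\gamma\in\Psi}(1-e^{-\gamma})^{-1}.
\]
\end{prop}

\begin{proof}
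Both sides are power series in $z$ with constant term $1$. So we may ignore factors in $\mathbb Q(q)^\times$ and monomials in $t$.

Let $\{y_a\}$ be a homogeneous basis of $A_I$, and let $u\mapsto{}^tu$ be the antiautomorphism which exchanges $E_i$ and $F_i$ and fixes $K_i$. The module parabolically induced from a $U_q(\mathfrak l_I)$-module $N$ is $\bigoplus_by_b\otimes N$. The component of ${}^ty_ay_b\otimes v$ in $1\otimes N$ is $1\otimes u_{ab}v$, with $u_{ab}\in U_q(\mathfrak l_I)$ independent of $N$. For $N$ in category $\mathcal O$ and a weight $\xi$, let $D_\xi(N)$ be the determinant of $(u_{ab})$ on $\bigoplus_bN_{\xi+|y_b|}$. It is multiplicative in short exact sequences.

Let $N(\lambda)$ be the Verma module of $U_q(\mathfrak l_I)$, where for the moment all $q^{(\lambda,\alpha_i)}$ $(i\in I_0)$ are independent variables. The induced module is a Verma module, with Shapovalov form $\langle y_a\otimes v,y_b\otimes v'\rangle=\langle v,u_{ab}v'\rangle$. By \cite[Proposition 1.9]{DK} its determinant in weight $\lambda-\eta$ is $\prod_{\beta\in\Delta^+}\prod_{n\ge1}\psi_{\beta,n}^{\,\mathsf P(\eta-n\beta)}$, where $\mathsf P$ is Kostant's partition function. The same formula for $\mathfrak l_I$ accounts for the factors with $\beta\in\Delta_I^+$. Hence
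\[
D_{\lambda-\eta}(N(\lambda))=\prod_{\beta\in\Psi}\prod_{n\ge1}\psi_{\beta,n}(\lambda)^{\mathsf P(\eta-n\beta)}.
\]
This is an identity of Laurent polynomials, so it can be specialized.

Now let $\lambda$ be generic subject to $\lambda\perp\Delta_I$. In the Grothendieck group the one-dimensional module $N_0$ of weight $\lambda$ equals $\sum_{w\in W_I}\det(w)N(\lambda+w\rho-\rho)$. Also $\psi_{w\beta,n}(\lambda+w\rho-\rho)=\psi_{\beta,n}(\lambda)$. Thus $D_{\lambda-\eta}(N_0)$ is the product of the $\psi_{\beta,n}$ with exponents
\[
\sum_{w\in W_I}\det(w)\,\mathsf P(\eta+w(\rho-n\beta)-\rho)=m(\beta,n,\eta).
\]
Finally, for $|y_a|=|y_b|=\eta$ the element $u_{ab}$ acts on $N_0$ by $q^{-(\lambda,\eta)}(S(y_b),{}^ty_a)$, by Lemma \ref{S} (ii). The constant matrix $((y_b,{}^ty_a))$ is invertible over $\mathbb Q(q)$, because $U^+={}^tU_q(\n_I^-)\oplus\sum_{i\in I}E_iU^+$.
\end{proof}

\section{Quantum semi-invariants}

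For $i\notin I$ put $f_i=\phi_{\varpi_i}(v_{w_0\varpi_i})\in A_I$. It pairs to $1$ with a product of divided powers, so it is non-zero in every $k\otimes A_I$. By Lemma \ref{phi} (ii) the $f_i$ commute, and
\[
f^\lambda=q^{\gamma(\lambda)}\phi_\lambda(v_{w_0\lambda}),\qquad
\gamma(\lambda+\nu)=\gamma(\lambda)+\gamma(\nu)+(\lambda,\nu-w_0\nu),
\]
with integers $\gamma(\lambda)$. Since $X_iv_{w_0\lambda}=0$, Lemma \ref{phi} (i) gives
\begin{equation}\label{normal}
af^\lambda=q^{(\lambda,\,|a|+w_0|a|)}f^\lambda a\qquad(a\in U^-).
\end{equation}

For $\nu\in\Lambda_I^+$ put $H_\nu=A\cap\phi_\nu(V(\nu))\subset A_I$ and $\theta_\nu=\phi_\nu\omega\phi_\nu^{-1}$. The map $\theta_\nu$ is a variant of the twist of a unipotent cell (compare \cite{KO}).

\begin{lem}\label{H}
\begin{enumerate}
\item $H_\nu$ is a $\Z$-direct summand of $A$, and it is stable under $g(\partial)$ for $g\in A$. For fixed $\eta$ it contains $A_{I,\eta}$ when $\nu$ is large.
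\item $\theta_\nu$ is an involution of $H_\nu$. If $\mu,\nu-\mu\in\Lambda_I^+$, then $\theta_\nu(f^\mu)\in q^{\mathbb Z}f^{\nu-\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) $H_\nu$ is the graded dual of the quotient $v_\nu^*U_\Z^+$ of $U_\Z^+$, which is free over $\Z$ (\cite[14.4.11]{L}). It is stable under $U_\Z^+\supset\omega(A)$. The annihilator of $v_\nu^*$ in $U^+$ is $\sum_iE_i^{\pr\nu{\alpha_i}+1}U^+$, which gives the last claim.

(ii) By the triangular decomposition, $\phi_\nu(v)\in A$ if and only if $v_\nu^*(U_\Z v)\subset\Z$. This condition is preserved by $\omega$, since $\omega(U_\Z)=U_\Z$ and $v_\nu^*\circ\omega\in v_\nu^*U_\Z^+$. The last claim follows from $\omega(v_{\nu-\mu}v_{w_0\mu})=v_\mu v_{w_0(\nu-\mu)}$.
\end{proof}

\begin{prop}\label{key}
Let $g\in R\otimes A$ have degree $\eta$, and suppose that $S(\lambda+\nu)g\in R\otimes H_\nu$. (This always holds for large $\nu$.) Then for all $\lambda\in\Lambda_I^+$
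\[
g(\partial)f^{\lambda+\nu}=q^{\gamma(\nu)-(\nu,\eta)-(\lambda,\,\eta+w_0\eta)}\;\theta_\nu\bigl(S(\lambda+\nu)g\bigr)f^\lambda .
\]
\end{prop}

\begin{proof}
Write $S(\lambda+\nu)g=\phi_\nu(v)$. Lemmas \ref{S} (ii) and \ref{phi} (ii) give $gv_{\lambda+\nu}=q^{-(\lambda+\nu,\eta)}v_\lambda v$. Applying $\omega$ we get
\[
\omega(g)v_{w_0(\lambda+\nu)}=q^{-(\lambda+\nu,\eta)}\,\omega(v)\,v_{w_0\lambda}.
\]
The weight of $\omega(v)$ is $w_0(\nu-\eta)$. Apply $\phi_{\lambda+\nu}$ and use Lemma \ref{phi} (ii) again.
\end{proof}

Now let $\varepsilon\in k$ be a root of unity. Let $\ell_\beta$ be the order of $\varepsilon^{(\beta,\beta)}$, and put $\ell_i=\ell_{\alpha_i}$. The vectors $\beta^\sharp=\ell_\beta\beta$ form a root system proportional to $\Delta$ or to its dual. Let $\g^\sharp$ be the corresponding Lie algebra. Its integral weights are the $\lambda$ with $\pr\lambda{\alpha_i}\in\ell_i\mathbb Z$ for all $i$. Let $A_I^\sharp$, $S^\sharp$, $f^{\sharp\mu}$ be our objects for $(\g^\sharp,I)$, taken over $k$ with $q=1$ and with the variables $z_i^\sharp=z_i^{\ell_i}$.

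\begin{prop}\label{frob}
There is an injective $k$-linear map $\Phi:A_I^\sharp\to k\otimes A_I$ such that $S\Phi=\Phi S^\sharp$, and $\Phi(f^{\sharp\mu})\in k^\times f^\mu$ for every $\mu\in\Lambda_I^+$ which is integral for $\g^\sharp$.
\end{prop}

\begin{proof}
The map is the transpose of Lusztig's Frobenius map \cite[Chapters 33, 35]{L}. Some small orders are excluded there, so we give a construction which covers them.

First let $\varepsilon\in\mathbb C$. Put $\mathsf E_i=E_i^{(\ell_i)}$, $\mathsf F_i=F_i^{(\ell_i)}$ and $J=\{j\mid\ell_j>1\}$. The algebra $\mathbb C\otimes U_\Z^+$ is generated by the $\mathsf E_i$ and the $E_j$ $(j\in J)$, and similarly for $U^-_\Z$. Let $L$ be the simple $\mathbb C\otimes U_\Z$-module whose highest weight $\lambda$ is dominant integral for $\g^\sharp$. Let $L_m$ be the span of the vectors $\mathsf F_{i_1}\cdots\mathsf F_{i_m}v_\lambda$. We claim that
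\[
E_jL_m=0,\qquad\mathsf E_iL_m\subset L_{m-1},\qquad F_jL_m=0\qquad(i\in I_0,\ j\in J).
\]
On vectors of weight $\xi$ we have
\[
E_i^{(a)}F_i^{(b)}=\sum_{p\ge0}\begin{bmatrix}a-b+\pr\xi{\alpha_i}\\p\end{bmatrix}_{q_i}F_i^{(b-p)}E_i^{(a-p)}.
\]
By this formula the first two claims follow from the three claims for $m-1$. The weights of $L_m$ are integral for $\g^\sharp$, so the formula then shows that $F_jL_m$ is killed by all the generators of $\mathbb C\otimes U_\Z^+$. It is zero because $L$ is simple. This proves the claims, and $L=\sum_mL_m$.

On the root lattice of $\g^\sharp$ the bicharacter $\varepsilon^{(\xi,\eta)}$ takes the values $\pm1$, and it is $1$ for $\xi=\eta$. Hence it equals $c(\xi,\eta)c(\eta,\xi)$ for some bicharacter $c$ with values $\pm1$. On the weight space $L_{\lambda-\eta}$ the formula above gives
\[
[\mathsf E_i,\mathsf F_j]=\pm\delta_{ij}\,\varepsilon^{(\eta,\alpha_i^\sharp)}\pr{\lambda-\eta}{\alpha_i}/\ell_i ,
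\]
with a sign independent of $\eta$. Define $\mathsf e_i=c(\alpha_i^\sharp,\eta)\mathsf E_i$ and $\mathsf f_i=\pm c(\eta,\alpha_i^\sharp)\mathsf F_i$ on $L_{\lambda-\eta}$. For suitable signs these satisfy the Chevalley relations of $\g^\sharp$. The Serre relations follow since $\dim L<\infty$. So $L$ is the simple $\g^\sharp$-module of highest weight $\lambda$.

Give the enveloping algebra $U(\n^\sharp)=\langle\mathsf e_i\rangle$ the new product $u_1*u_2=c(|u_1|,|u_2|)u_1u_2$. A monomial of degree $\xi$ in the $\mathsf E_i$ acts on $L_{\lambda-\eta}$ as $c(\xi,\eta)$ times the corresponding $*$-monomial in the $\mathsf e_i$. Since $U(\n^\sharp)$ acts faithfully on the sum of all these $L$, we obtain a homomorphism
\[
\mathrm{Fr}:\mathbb C\otimes U_\Z^+\to(U(\n^\sharp),*),\qquad\mathsf E_i\mapsto\mathsf e_i,\quad E_j\mapsto0\quad(j\in J).
\]
It sends $E_i^{(n)}$ to $\pm\mathsf e_i^{(n/\ell_i)}$ if $\ell_i\mid n$, and to $0$ otherwise. So it maps $\mathbb Z[\varepsilon]\otimes U_\Z^+$ onto the Kostant form over $\mathbb Z[\varepsilon]$. A root of unity in $k$ is the image of a complex one of the same order. Hence $\mathrm{Fr}$ is defined and surjective over $k$. Let $\Phi$ be its transpose. It is injective, and it maps $A_I^\sharp$ into $k\otimes A_I$ by Proposition \ref{pbw} (iii). The matrix coefficient $v_\mu^*(uv_{w_0\mu})$ can be computed in $L$, so $\Phi(f^{\sharp\mu})=\pm\phi_\mu(v_{w_0\mu})$.

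By \eqref{e}, the product of $A$ is dual to the coproduct of $U_\Z^+$ which has the $E_i$ primitive and satisfies \eqref{r1} with $q^{-1}$ in place of $q$. If $\sum u'\otimes u''$ is the usual coproduct of $U(\n^\sharp)$, then $\sum c(|u'|,|u''|)u'\otimes u''$ satisfies the same rule for $*$. Checking on generators over $\mathbb C$, we see that $\mathrm{Fr}$ respects these coproducts. Together with \eqref{r2} this gives
\[
\Phi(a)\Phi(b)=c(|a|,|b|)\Phi(ab),\qquad r\Phi(a)=\sum c(|a'|,|a''|)\Phi(a')\otimes\Phi(a'').
\]
The two signs cancel in the definitions of $\sigma$ and $S$. Hence $\Phi$ intertwines the antipodes, and $S\Phi=\Phi S^\sharp$.
\end{proof}

\section{Quantum $b$-functions}\label{sec:b}

Let $\mathcal M$ be the set of $A_I$-valued functions, defined for large $\lambda$, of the form $af^{\lambda-\nu}$ with $a\in R\otimes A_I$ and $\nu\in\Lambda_I^+$. It is graded by $|af^{\lambda-\nu}|=|a|-\nu+w_0\nu$. By \eqref{normal}, \eqref{leib} and Proposition \ref{key}, it is stable under the following operators:
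\begin{itemize}
\item left and right multiplication by elements of $A_I$;
\item $\mathrm{ad}(K_i^{\pm1})$ for $i\in I_0$;
\item $g(\partial)$ for $g\in A$.
\end{itemize}
Let $\mathcal D$ be the $R$-algebra they generate. Put $R_k=k\otimes R$ and $\mathcal D_k=k\otimes\mathcal D$. The ideal $\mathcal B_\mu(k)\subset R_k$ of the introduction is defined by the action of $\mathcal D_k$ on $k\otimes\mathcal M$. By Proposition \ref{pbw} (ii), each map $a\mapsto af^{\lambda-\nu}$ from $R_k\otimes A_I$ to $k\otimes\mathcal M$ is injective.

If $\varepsilon$ is not a root of unity, an identity in $k\otimes\mathcal M$ is the same as an identity for all large $\lambda$. If $\varepsilon$ is a root of unity, $f^\lambda$ is a formal symbol, as in the usual definition of a $b$-function.

\begin{lem}\label{span}
$\mathcal Df^\lambda$ is spanned over $R$ by the elements $a\,g(\partial)f^\lambda$ with $a\in A_I$ and $g\in A$. Moreover $\{g(\partial)f^\lambda\mid g\in A\}=\{g(\partial)f^\lambda\mid g\in A_I\}$.
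\end{lem}

\begin{proof}
The span is stable under left multiplication and $\mathrm{ad}(K_i^{\pm1})$. It is stable under the $g(\partial)$ by \eqref{leib}, and so it contains $g(\partial)(f^\lambda a)$ by \eqref{normal}. Expand this element by \eqref{leib}. The term with $g'=1$ is a unit times $(g(\partial)f^\lambda)a$, and the others have smaller $|g''|$. Induction on $|g|$ gives stability under right multiplication. The last claim follows from Proposition \ref{pbw} (i), since $F_i(\partial)f^\lambda=0$ for $i\in I$.
\end{proof}

\begin{prop}\label{equiv}
For each $\mu\in\Lambda_I^+$ there is an integer $n(\mu)$ with the following property. For $g\in R_k\otimes A_{I,\mu-w_0\mu}$ and $c\in R_k$,
\[
g(\partial)f^{\lambda+\mu}=cf^\lambda\quad\Longleftrightarrow\quad S(\lambda+\mu)g=\varepsilon^{n(\mu)}cf^\mu .
\]
\end{prop}

\begin{proof}
Fix a large $\nu$. Proposition \ref{key} holds for every element of $A_{I,\mu-w_0\mu}$, so it extends $R_k$-linearly. Replace $\lambda$ there by $\lambda+\mu-\nu$. Since $\eta+w_0\eta=0$ for $\eta=\mu-w_0\mu$, we find that $g(\partial)f^{\lambda+\mu}$ is a fixed power of $\varepsilon$ times $\theta_\nu(S(\lambda+\mu)g)f^{\lambda+\mu-\nu}$. By Lemma \ref{H}, $\theta_\nu$ is a bijection of the subspace $k\otimes H_\nu$ of $k\otimes A$, and it sends $f^\mu$ to a fixed power of $\varepsilon$ times $f^{\nu-\mu}$.
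\end{proof}

Over $k$ we write, in lowest terms,
\[
S(\lambda+\mu)^{-1}f^\mu=P_\mu^k(\lambda)/b_\mu^k(\lambda),\qquad P_\mu^k\in k[z]\otimes A_I,\quad b_\mu^k\in k[z].
\]
By Lemma \ref{S} (iv) we can normalize $b_\mu^k$ to have constant term $1$. The coefficients of $P_\mu^k$ are coprime, because a common factor would divide $b_\mu^kf^\mu$. Taking homogeneous components in Proposition \ref{equiv}, we obtain for $c\in R_k$
\begin{equation}\label{const}
cf^\lambda\in\{g(\partial)f^{\lambda+\mu}\mid g\in R_k\otimes A\}\quad\Longleftrightarrow\quad b_\mu^k\mid c .
\end{equation}
We call $b_\mu^k$ the \emph{quantum $b$-function} over $k$. It does not change under extension of $k$.

\begin{prop}\label{mult}
$b_{\mu+\nu}^k(\lambda)=b_\mu^k(\lambda)\,b_\nu^k(\lambda+\mu)$.
\end{prop}

\begin{proof}
Let $c$ be the right side, and let $g=P_\mu^k(\lambda)P_\nu^k(\lambda+\mu)$. Up to powers of $\varepsilon$ we have $g(\partial)f^{\lambda+\mu+\nu}=cf^\lambda$, and hence $S(\lambda+\mu+\nu)^{-1}f^{\mu+\nu}=g/c$. For each irreducible $p\in k[z]$ the ring $(k[z]/p)\otimes A_I$ has no zero divisors, so $p\nmid g$. Thus the fraction is in lowest terms.
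\end{proof}

\section{Explicit forms}

Theorem \ref{main0} is contained in the following statement.

\begin{thm}\label{main}
Define $b_\mu$ by \eqref{formula}.
\begin{enumerate}
\item $b_\mu\in\Z[z]$. The element $P_\mu=q^{n(\mu)}b_\mu S(\lambda+\mu)^{-1}f^\mu$ lies in $\Z[z]\otimes A_I$, and $P_\mu(\partial)f^{\lambda+\mu}=b_\mu f^\lambda$.
\item For every $k$ and $\varepsilon$, the image of $b_\mu$ in $k[z]$ is $b_\mu^k$.
\item For every $k$ and $\varepsilon$, we have $\mathcal B_\mu(k)=R_kb_\mu^k$.
\end{enumerate}
\end{thm}

We begin with the case where $\varepsilon$ has infinite order.

\begin{prop}\label{generic}
If $\varepsilon$ is not a root of unity, then $b_\mu^k$ equals the product \eqref{formula} evaluated in $k(z)$.
\end{prop}

\begin{proof}
Let $p\in k[z]$ be irreducible, with local ring $\mathfrak o$ and residue field $\kappa$. For each $\beta\in\Psi$ at most one $\psi_{\beta,n}$ is divisible by $p$. So the formal product
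\[
\Gamma(\lambda)=\prod_{\beta\in\Psi}\prod_{n\ge1}\psi_{\beta,n}(\lambda)^{d_I(\rho-n\beta)}
\]
has a well-defined order $\ord_p\Gamma$. We first show that
\begin{equation}\label{pole}
\ord_p\Gamma=\max_\eta\,(\text{order of the pole of $S_\eta^{-1}$ at $p$}).
\end{equation}

For $j\ge1$ let $J^j$ be the image in $\kappa\otimes A_I$ of $\{g\in\mathfrak o\otimes A_I\mid p^j\text{ divides }S(g)\}$. By the theory of elementary divisors, $\sum_j\dim J^j_\eta=\ord_p\det S_\eta$, and the right side of \eqref{pole} is the number of non-zero $J^j$. Let $\mathrm{ch}_x$ be the character with $e^{-\alpha_i}=x$ for all $i$, where $0<x<1$. By Proposition \ref{det} and Weyl's dimension formula,
\[
\lim_{x\to1}\sum_{j\ge1}\frac{\mathrm{ch}_xJ^j}{\mathrm{ch}_xA_I}=\ord_p\Gamma .
\]
By Lemma \ref{S} (i), $J^j$ is a graded left ideal of $\kappa\otimes A_I$, and this ring has no zero divisors. If $J^j\ne0$, then $J^j$ contains a shifted copy of the whole ring. Its term in the sum therefore lies between a fixed power of $x$ and $1$, and tends to $1$. So the number of non-zero $J^j$ is finite and equal to $\ord_p\Gamma$. This proves \eqref{pole}.

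Next fix $\eta$ where the maximum is attained, and let $\nu$ be large. Only finitely many $\psi_{\beta,n}$ occur in $\det S_\eta$, and none of them vanishes at $\lambda=\nu$. So $S_\eta(\nu)$ is invertible over $k$. Since $U_\Z v_\nu=U_\Z^+v_{w_0\nu}$, Lemma \ref{S} (ii) gives $S(\nu)A\subset U_\Z^+\cdot f^\nu$. No $q$-factorial vanishes in $k$, so $k\otimes A_{I,\eta}$ is spanned by elements $e_{i_1}\cdots e_{i_m}f^\nu$. The image of $S$ is stable under the $e_i$. Hence, if the image over $\mathfrak o$ contains $p^jf^\nu$, it contains $p^jA_{I,\eta}$. Thus $S(\lambda)^{-1}f^\nu$ has a pole of the maximal order, that is,
\begin{equation}\label{limit}
\ord_pb_\nu^k(\lambda-\nu)=\ord_p\Gamma(\lambda)\qquad(\nu\text{ large}).
\end{equation}

By Proposition \ref{mult}, $b_\mu^k(\lambda)=b_{\mu+\nu}^k(\lambda-\nu)/b_\nu^k(\lambda-\nu)$. Hence
\[
\ord_pb_\mu^k=\ord_p\Gamma(\lambda+\mu)-\ord_p\Gamma(\lambda).
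\]
By Lemma \ref{comb} (ii) we have $\Gamma(\lambda)=\prod_O\prod_m(1-q_O^{2(\lambda_O+m)})^{a_O-h_O(m)}$. So $b_\mu^k$ and \eqref{formula} have the same order at every $p$. Both have constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Proposition \ref{generic} for $k=\mathbb Q(q)$ we have $b_\mu\in\mathbb Q(q)[z]\cap\Z[[z]]=\Z[z]$. The image of $S(\lambda+\mu)$ over $\mathbb Q(q)[z]$ contains $b_\mu f^\mu$. It therefore contains $b_\mu U^+\cdot f^\mu$, and in particular $b_\mu H_\mu$. The entries of $S^{-1}$ lie in $\Z[[z]]$, so
\begin{equation}\label{integral}
b_\mu(\lambda)\,S(\lambda+\mu)^{-1}H_\mu\subset\Z[z]\otimes A_I .
\end{equation}
The assertion now follows from Proposition \ref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We may assume that $k$ is algebraically closed. By (i), $b_\mu^k$ always divides the image of $b_\mu$. Call $(\g,\varepsilon)$ \emph{good} if the two are equal for all $\mu$. Both satisfy the identity of Proposition \ref{mult}. So equality for one $\mu$ with all $\pr\mu{\alpha_i}>0$ $(i\notin I)$ implies equality for each $\varpi_i$, and then for every $\mu$.

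We claim that for a root of unity $\varepsilon$
\begin{equation}\label{good}
(\g,\varepsilon)\text{ is good}\quad\Longleftrightarrow\quad(\g^\sharp,1)\text{ is good}.
\end{equation}
Take $\mu$ whose coordinates $\pr\mu{\alpha_i}$ $(i\notin I)$ are positive multiples of the order of $\varepsilon$. Then $S(\lambda+\mu)=S(\lambda)$ over $k$. By Proposition \ref{frob}, $S^{-1}f^\mu$ is a non-zero constant times $\Phi((S^\sharp)^{-1}f^{\sharp\mu})$. The map $\Phi$ is injective, and the substitution $z_i^\sharp=z_i^{\ell_i}$ preserves coprimality. Hence $b_\mu^k$ is also the quantum $b$-function of $(\g^\sharp,1)$.

On the other hand, let $\beta\in O$ and $\ell_O=\ell_\beta$. The sum of $h_O(m)-h_O(m-\mu_O)$ over a residue class modulo $\ell_O$ telescopes to $a_O\mu_O/\ell_O$. So the image of $b_\mu$ is
\[
\prod_O\bigl(1-z^{\ell_O\beta}\bigr)^{a_O\mu_O/\ell_O}.
\]
By Lemma \ref{comb} (i) this is also the value of \eqref{formula} for $(\g^\sharp,1)$. This proves \eqref{good}.

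Now fix $\mu=\sum_{i\notin I}\varpi_i$, and apply Proposition \ref{generic} to the field $k(q)$. It shows that $b_\mu$ and the coefficients of $P_\mu$ have no common factor in $k(q)[z]$. Their common zero locus is thus empty or of codimension at least $2$. By constructibility of fibre dimension, the same holds after putting $q=\varepsilon$, for all but finitely many $\varepsilon\in k^\times$. In particular $(\g,\varepsilon)$ is good for some root of unity of prime order greater than $3$. For such an $\varepsilon$ all $\ell_\beta$ are equal, so $\g^\sharp\simeq\g$, and \eqref{good} shows that $(\g,1)$ is good.

This holds for every simple Lie algebra and every $I$. Using \eqref{good} in the other direction, we conclude that $(\g,\varepsilon)$ is good for every root of unity. The remaining $\varepsilon$ are covered by Proposition \ref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
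Put $M_\nu=\{g(\partial)f^{\lambda+\nu}\mid g\in R\otimes A\}\subset\mathcal M$. We claim that
\begin{equation}\label{push}
b_\nu(\lambda)\;a\;g(\partial)f^\lambda\in M_\nu\qquad(a\in H_\nu,\ g\in A).
\end{equation}
For $g=1$ apply Proposition \ref{key} to $b_\nu S(\lambda+\nu)^{-1}\theta_\nu(a)$, which lies in $R\otimes A_I$ by \eqref{integral}. It follows that $b_\nu\,g(\partial)(af^\lambda)\in M_\nu$ for all $g\in A$. Expand this by \eqref{leib}. The term with $g''=1$ is the left side of \eqref{push}. The other terms have smaller $|g'|$, and $g''(\partial)a\in H_\nu$. So \eqref{push} follows by induction on $|g|$.

Let $c\in\mathcal B_\mu(k)$. By Lemma \ref{span} we have $cf^\lambda=\sum_jc_j\,a_j\,g_j(\partial)f^{\lambda+\mu}$ with $c_j\in R_k$, $a_j\in A_I$ and $g_j\in A$. Choose $\nu$ with all $a_j\in H_\nu$. By \eqref{push} with $\lambda+\mu$ in place of $\lambda$,
\[
b_\nu(\lambda+\mu)\,cf^\lambda=g(\partial)f^{\lambda+\mu+\nu}\quad\text{for some }g\in R_k\otimes A.
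\]
By \eqref{const} and (ii), $b_{\mu+\nu}^k(\lambda)$ divides $b_\nu^k(\lambda+\mu)\,c$. Proposition \ref{mult} gives $b_\mu^k\mid c$. The opposite inclusion follows from \eqref{const}.
\end{proof}

\begin{cor}\label{irr}
Suppose that $\varepsilon$ is not a root of unity, and give the $t_i$ values in $k^\times$. The generalized Verma module induced from the corresponding character of $U_q(\mathfrak l_I)$ is simple if and only if $b_\nu(\lambda-\nu)\ne0$ for all $\nu\in\Lambda_I^+$.
\end{cor}

\begin{proof}
The module is $k\otimes A_I$, and its maximal proper submodule is the kernel of $S$. If it is simple, no $\det S_\eta$ vanishes, and each $b_\nu(\lambda-\nu)$ divides one of them. If it is not simple, some irreducible factor $p$ of some $\det S_\eta$ vanishes. By \eqref{pole} and \eqref{limit}, $p$ divides $b_\nu(\lambda-\nu)$ for large $\nu$.
\end{proof}

In the rest of the paper $I=I_0\setminus\{i_0\}$. We write $\lambda=s\varpi_{i_0}$, $z=q_{i_0}^{2s}$ and $b(s)=b_{\varpi_{i_0}}(\lambda)$.

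\begin{cor}\label{shape}
Let $d$ be the coefficient of $\alpha_{i_0}$ in the highest root. The zeros of $b|_{q=1}\in\mathbb C[z]$ are exactly the roots of unity of order at most $d$. In particular $b$ is a product of factors $1-q^az$ if and only if $\n_I^+$ is commutative.
\end{cor}

\begin{proof}
By \eqref{formula} there are no other zeros. Suppose that $b$ does not vanish at $(q,z)=(1,\zeta)$ with $\zeta\neq0$. Then no $b_\nu$ vanishes there, so by \eqref{integral} the map $S$ is bijective on $\mathbb C\otimes A_I$. This algebra is the coordinate ring of the group $\exp\n_I^+$. The map $S$ is the pull-back along $u\mapsto xu^{-1}x^{-1}u$, where $x$ is central in the Levi subgroup and $\alpha_{i_0}(x)=\zeta$. Hence the differential $1-\mathrm{Ad}(x)$ is invertible on $\n_I^+$. Its eigenvalues are $1-\zeta^j$ for $1\le j\le d$. For the last assertion, note that $\n_I^+$ is commutative exactly when $d=1$, and that every factor of \eqref{formula} is then linear in $z$.
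\end{proof}

Let us recover \eqref{kamita}. In the regular commutative case $f_{i_0}$ is a $U_q(\mathfrak l_I)$-highest weight vector of degree $2\varpi_{i_0}$. Since $U_q(\n_I^-)$ is multiplicity free, $f_{i_0}$ is proportional to $f_q$, and ${}^tf_q(\partial)f_q^{s+1}=cf_q^s$ with $c\ne0$ (see \cite[Section 5]{K1}). The left side equals $g(\partial)f_q^{s+1}$ for some $g\in U_q(\n_I^-)$ independent of $s$. By Proposition \ref{equiv} we have $g=(c/b)P_{\varpi_{i_0}}$, and $c/b$ is a Laurent polynomial by \eqref{const}. As $g$ is constant and $P_{\varpi_{i_0}}$ is a polynomial with non-zero constant term, $c/b$ is a constant.

In the simply laced commutative cases $\Psi$ is a single orbit $O$. By Lemma \ref{comb} (iii) we get the following table, where the $a_j$ are the points at which $h_O$ jumps. The labels are those of \cite{K1}, and the last line is a non-regular case.
\[
\begin{array}{llll}
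(\g,i_0)&c_O&h_O(1),\dots,h_O(c_O)&a_j\\[2pt]
(A_{2n-1},n)&n&1,2,\dots,n&1,2,\dots,n\\
(D_n,1)&n-1&1,\dots,1,2&1,\ n-1\\
(D_{2n},2n)&2n-1&1,1,2,2,\dots,n-1,n-1,n&1,3,\dots,2n-1\\
(E_7,1)&9&1,1,1,1,2,2,2,2,3&1,5,9\\
(E_6,1)&6&1,1,1,2,2,2&1,4
\end{array}
\]

For $(C_n,1)$ the short roots of $\Psi$ form an orbit on which $\pr\rho\beta$ takes each of the values $1,\dots,2n-1$ except $n$. Here $a_O=0$. The long root has $\pr\rho\beta=n$ and $a_O=1$. Hence
\[
b(s)=\frac{1-q^{2s+2}}{1-q^{2s+2n}}\,(1-q^{4s+4n})=(1-q^{2s+2})(1+q^{2s+2n}).
\]
For $(B_n,1)$ the numbers $a_O$ are the same, by Lemma \ref{comb} (i). We get
\[
b(s)=\frac{1-q^{4s+4}}{1-q^{4s+4n}}\,(1-q^{4s+4n-2})(1-q^{4s+4n}),
\]
so that $a_j=1,\ n-\frac12$.

For $(C_n,n)$ the long roots have $a_O=1$ if $n$ is odd and $a_O=0$ if $n$ is even, by Lemma \ref{comb} (iii) for the dual root system. They contribute $1-q^{4s+4}$, and the short roots contribute $\prod_{m=3}^{n+1}(1-q^{4s+2m})$. For even $n$ there are two further factors $(1-q^{4s+2n+4})^{\mp1}$, which cancel. So $a_j=1,\frac32,\dots,\frac{n+1}2$. This completes the list of \cite{K1}.

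Finally let $\g$ be of type $G_2$, with $\alpha_1$ short. This algebra has no parabolic subalgebra of commutative type. For either choice of $i_0$ there are three orbits. The orbit of $\alpha_{i_0}$ has $a_O=-1$, and the other two have $a_O=1$. Formula \eqref{formula} gives
\begin{align*}
(G_2,1):\quad b(s)&=(1-q^{2s+2})(1-q^{4s+10})(1+q^{2s+6})(1+q^{2s+4}+q^{4s+8}),\\
(G_2,2):\quad b(s)&=(1-q^{6s+6})(1-q^{6s+8})(1-q^{6s+10})(1-q^{12s+18})(1+q^{6s+12}).
\end{align*}

\end{document}
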